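\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{The interlace polynomial of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interlace polynomial of a graph records the nullities over $\F_2$ of all of its induced subgraphs. In 2004, Arratia, Bollob\'as and Sorkin asked for its expectation when the graph is random. We answer this question and also determine the typical behavior of the polynomial. For $G(n,1/2)$ we give an exact formula for the expectation. For every fixed $p$ we show that the normalized interlace polynomial of $G(n,p)$ is exponentially close to an infinite product that does not depend on $p$. For $p=1/2$ we further prove that the fluctuations are governed by a single Gaussian, that the degree is concentrated on two values near $\sqrt{2n}$, and that almost all of the zeros are real and close to $0,-1,-3,-7,\dots$. We also show that the unimodality conjecture of Arratia, Bollob\'as and Sorkin, which is false in general, holds for almost all graphs. The proofs rest on the spectral decomposition of a Markov chain on nullities.
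\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to describe the interlace polynomial of an Erd\H{o}s--R\'enyi random graph. We find that it is governed by an infinite product, whose zeros reflect a parity constraint on the nullity of an alternating matrix. We first review the objects involved.

\subsection{The interlace polynomial of a graph}

Let $G$ be a simple graph on $[n]:=\{1,\dots,n\}$, and let $A$ be its adjacency matrix, with entries in $\F_2$. For $S\subseteq[n]$ we write $G[S]$ for the induced subgraph on $S$, $A[S]$ for its adjacency matrix, and $\nu(S)$ for the nullity of $A[S]$. The \emph{interlace polynomial} of $G$, as defined in \cite{ABS2}, is
\[
q(G;x,y):=\sum_{S\subseteq[n]}(x-1)^{\abs{S}-\nu(S)}(y-1)^{\nu(S)}.
\]
Its specialization $q_N(G;y):=q(G;2,y)$ is the one-variable interlace polynomial of \cite{ABS1}, which arose from the enumeration of Euler circuits. It is an instance of Bouchet's Tutte--Martin polynomial of an isotropic system, see \cite{AvdH,Bouchet}. Bl\"aser and Hoffmann showed that evaluating $q(G;x,y)$ is $\#$P-hard at almost every point \cite{BH}.

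The matrix $A[S]$ is \emph{alternating}, that is, symmetric with zero diagonal. Its rank is therefore even, so that
\begin{equation}\label{parity}
\nu(S)\equiv\abs{S}\pmod 2
\end{equation}
and $q(G;2-x,y)=q(G;x,y)$.

Let $G(n,p)$ be the random graph on $[n]$ whose edges are present independently with probability $p$. Arratia, Bollob\'as and Sorkin posed the following problem.

\begin{prob}[{\cite[Section 8]{ABS2}}]\label{prob}
Determine the expectation of $q(G;x,y)$ for a random graph $G$.
\end{prob}

On the line $x=1$ the interlace polynomial is the independence polynomial, with expectation $\sum_k\binom nk(1-p)^{\binom k2}(y-1)^k$. We therefore assume that $x\neq1$, and throughout the paper we set
\[
s:=x-1,\qquad z:=\frac{y-1}{x-1},\qquad t:=\frac12.
\]
With this notation, $q(G;x,y)=\sum_S s^{\abs S}z^{\nu(S)}$.

\subsection{Nullities of random alternating matrices}

Let $(a;t)_k:=\prod_{i=0}^{k-1}(1-at^i)$, where $k=\infty$ is allowed. Alternating matrices of a given rank are counted by a classical formula, of which we need only one case.

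\begin{prop}[{\cite{MacWilliams}}]\label{prop:nonsingular}
A uniformly random $m\times m$ alternating matrix over $\F_2$ is nonsingular with probability $(t;t^2)_{m/2}$ if $m$ is even, and with probability $0$ if $m$ is odd.
\end{prop}

Define
\begin{equation}\label{Phi}
\pi_k:=\frac{1}{(-1;t)_\infty}\,\frac{t^{\binom k2}}{(t;t)_k}
\quad\text{and}\quad
\Phi(z):=\sum_{k\geq0}\pi_kz^k=\prod_{i\geq0}\frac{1+2^{-i}z}{1+2^{-i}},
\end{equation}
where the product formula is due to Euler \cite[Equation (II.2)]{GR}. Since $\Phi(1)=1$, $\pi$ is a distribution. It is the one proposed by Poonen and Rains for $2$-Selmer ranks of elliptic curves \cite{PR}. The zeros of $\Phi$ are $-1,-2,-4,\dots$. Equivalently, the two parity twists $(1\pm(-1)^k)\pi_k$ are distributions with the same moments in $2^k$, see \cite[Proposition 2.22]{PR} and \cite[Section 4]{FKSW}.

These two twists are the limiting distributions of the nullity of a uniform $m\times m$ alternating matrix, for even and odd $m$ respectively. Universality results for such limits were obtained by Koenig and Nguyen \cite{KN} and by Nguyen and Wood \cite{NW}. Those results concern one matrix at a time, whereas the interlace polynomial involves $2^n$ dependent submatrices, some of which have very large nullity. We know of no earlier work on Problem~\ref{prob}.

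\subsection{The expectation}

For $p=1/2$, the classical rank count immediately expresses the expectation as a double sum. Our first theorem is a formula in which $n$ occurs only as an exponent, so that it is also a complete asymptotic expansion.

\begin{thm}\label{thm:exact}
Let $G=G(n,1/2)$. For all complex $x\neq1$ and $y$,
\[
\E\,q(G;x,y)=\sum_{j\geq0}\frac{t^j}{(t^2;t^2)_j}
\Big((z;t)_j\,\Phi(z)\,(1+t^js)^n+(-z;t)_j\,\Phi(-z)\,(1-t^js)^n\Big).
\]
\end{thm}

The series terminates when $z=\pm2^j$ for a nonnegative integer $j$. For example, for $n\geq1$,
\[
\E\,q_N(G;3)=3\cdot2^n-2\,(3/2)^n\quad\text{and}\quad\E\,q_N(G;-1)=-2^{1-n}.
\]
The leading term does not depend on the edge probability, and it describes the polynomial itself as well as its mean.

\begin{thm}\label{thm:limit}
Fix $0<p<1$, $x>1$ and $R>0$, and let $G=G(n,p)$. There are constants $C,c>0$ such that
\[
\E\sup_{\abs{y}\leq R}\big|x^{-n}q(G;x,y)-\Phi(z)\big|^2\leq Ce^{-cn}.
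\]
In particular, $\E\,q(G;x,y)=x^n\big(\Phi(z)+O(e^{-cn/2})\big)$.
\end{thm}

Here and below, $y$ is complex. By the symmetry $x\mapsto2-x$, the theorem covers every real $x\neq1$. Theorems~\ref{thm:exact} and~\ref{thm:limit} thus solve Problem~\ref{prob} exactly for $p=1/2$, and asymptotically for every fixed $p$ and real $x$. Our remaining results are proved for $p=1/2$ only, and so are statements about almost all graphs.

\subsection{Fluctuations}

For fixed $x$, a single Gaussian accounts for the fluctuations at all values of $y$ simultaneously.

\begin{thm}\label{thm:clt}
Fix $x>1$ and let $G=G(n,1/2)$. There are real random variables $Z_n$, converging in distribution to a standard Gaussian, such that for every $R>0$,
\[
\sup_{\abs y\leq R}\bigg|\frac{q(G;x,y)-\E\,q(G;x,y)}{(x^2-x+1)^{n/2}}
-\sqrt{\tfrac23}\,(z-1)\,\Phi(z)\,Z_n\bigg|\longrightarrow0
\]
in probability.
\end{thm}

For instance, $q_N(G;1)$ counts the induced subgraphs with an odd number of perfect matchings. This number is about $\pi_02^n\approx0.2097\cdot2^n$, with Gaussian fluctuations of order $3^{n/2}$.

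\subsection{Degree, zeros and coefficients}

Let $N_k$ be the number of subsets $S$ with $\nu(S)=k$, so that $q_N(G;y)=\sum_kN_k(y-1)^k$. Set $\mu_k:=2^n\pi_k$ and let $\kappa=\kappa(n)$ be the largest $k$ for which $\mu_k\geq n^3$. By \eqref{Phi},
\[
\kappa=\sqrt{2n}+O(1).
\]
We say that an event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

\begin{thm}\label{thm:degree}
Let $G=G(n,1/2)$. With high probability, $\abs{N_k-\mu_k}\leq\mu_k/n$ for all $k\leq\kappa$, and the degree of $q_N(G;y)$ is $\kappa$ or $\kappa+1$.
\end{thm}

The degree is the largest nullity of an induced subgraph. Ghosh, Hangleiter and Helsen \cite{GHH} used such nullities in their study of random graph states, where they obtained a bound of order $n^{1/4}/\log n$.

\begin{thm}\label{thm:zeros}
Let $G=G(n,1/2)$ and let $\omega=\omega(n)$ be integers tending to infinity. There is a sequence $\delta_n\to0$ such that, with high probability, for each $0\leq j\leq\kappa-\omega$ the polynomial $q_N(G;y)$ has exactly one zero within distance $\delta_n2^j$ of $1-2^j$. These zeros are real and simple, and there are at most $\omega$ others.
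\end{thm}

Arratia, Bollob\'as and Sorkin conjectured that the coefficients of $q_N(G;y)$ are always unimodal \cite{ABS1,ABS2}. Danielsen and Parker found counterexamples \cite{DP}. We show that counterexamples are rare.

\begin{thm}\label{thm:unimodal}
Let $G=G(n,1/2)$. With high probability the coefficients of $q_N(G;y)$ are unimodal, and the largest is the coefficient of $y^2$.
\end{thm}

\subsection{Outline of the paper}

Section~\ref{sec:prelim} introduces the Markov chain that underlies all of our arguments. In Section~\ref{sec:expectation} we use it to prove Theorems~\ref{thm:exact} and~\ref{thm:limit}. Section~\ref{sec:clt} contains the proof of Theorem~\ref{thm:clt}, and Section~\ref{sec:degree} those of Theorems~\ref{thm:degree}, \ref{thm:zeros} and~\ref{thm:unimodal}. The spectral computations and an entropy inequality are collected in Section~\ref{sec:technical}.

\section{Preliminary material}\label{sec:prelim}

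The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on fixed parameters such as $p$, $x$ and $R$, but not on $n$, on nullities, or on numbers of steps.

\subsection{The nullity chain}

The following fact is standard.

\begin{lemma}\label{lem:border}
Let $B$ be an alternating matrix over $\F_2$ of nullity $k$. Then $\left(\begin{smallmatrix}B&w\\w^T&0\end{smallmatrix}\right)$ has nullity $k+1$ if $w$ is orthogonal to $\ker B$, and nullity $k-1$ otherwise.
\end{lemma}

\begin{proof}
The column space of $B$ is $(\ker B)^\perp$. If $w=Bu$, then row and column operations clear the border because $u^TBu=0$, and the rank is unchanged. Otherwise the rank increases. It increases by at most $2$ and remains even, so it increases by exactly $2$.
\end{proof}

Let $K$ be the transition kernel on the nonnegative integers given by
\[
K(k,k+1):=t^k,\qquad K(k,k-1):=1-t^k.
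\]
It follows from \eqref{Phi} that $\pi_kK(k,l)=\pi_lK(l,k)$. Hence $(Kf)(k):=\sum_lK(k,l)f(l)$ defines a self-adjoint contraction of $\ell^2(\pi)$, whose norm we denote by $\norm{\cdot}$.

By Lemma~\ref{lem:border}, when vertices are added one at a time to an induced subgraph of $G(n,1/2)$, the nullity evolves according to $K$. Thus, for $p=1/2$ and $U\subseteq S$,
\begin{equation}\label{markov}
\E\big(f(\nu(S))\mid G[U]\big)=\big(K^{\abs{S\setminus U}}f\big)(\nu(U)).
\end{equation}
Reversibility also gives
\begin{equation}\label{dominate}
\P\big(\nu(S)=k\big)=K^{\abs S}(0,k)=\frac{\pi_k}{\pi_0}K^{\abs S}(k,0)\leq\frac{\pi_k}{\pi_0}.
\end{equation}

For a function $f$ on the nonnegative integers, define
\[
Y_s(f):=\sum_{S\subseteq[n]}s^{\abs S}f(\nu(S)).
\]
Then $q(G;x,y)=Y_s(f_z)$, where $f_z(k):=z^k$. Note that $\norm{f_z}^2=\Phi(\abs z^2)$.

\begin{lemma}\label{lem:second}
Let $p=1/2$ and $s>0$. Suppose that $M_i,\eta_i$ are finitely many nonnegative numbers such that $\norm{K^af}\leq\sum_iM_i\eta_i^a$ for all $a\geq0$. Then
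\[
\E\,\abs{Y_s(f)}^2\leq\frac1{\pi_0}\sum_{i,j}M_iM_j\big(1+(\eta_i+\eta_j)s+s^2\big)^n.
\]
\end{lemma}

\begin{proof}
The graphs $G[S]$ and $G[T]$ are independent given $G[S\cap T]$. By \eqref{markov}, \eqref{dominate} and the Cauchy--Schwarz inequality,
\[
\Big|\E\,f(\nu(S))\overline{f(\nu(T))}\Big|\leq\frac1{\pi_0}\norm{K^{\abs{S\setminus T}}f}\,\norm{K^{\abs{T\setminus S}}f}.
\]
The claim follows from $\sum_{S,T}s^{\abs S+\abs T}\eta_i^{\abs{S\setminus T}}\eta_j^{\abs{T\setminus S}}=(1+\eta_is+\eta_js+s^2)^n$.
\end{proof}

\subsection{Spectral decomposition}

Since $K(k-1,k)K(k,k-1)=t^{k-1}(1-t^k)$, the operator $K$ is equivalent to the Jacobi matrix of the discrete $q$-Hermite polynomials of Al-Salam and Carlitz \cite{AC}. The next proposition is a restatement of their orthogonality relation.

\begin{prop}\label{prop:spectrum}
The space $\ell^2(\pi)$ has an orthogonal basis of real functions $\phi_\la$, indexed by $\la\in\{\pm t^j:j\geq0\}$, such that $K\phi_\la=\la\phi_\la$ and $\phi_\la(0)=1$. Moreover, $\phi_{-\la}(k)=(-1)^k\phi_\la(k)$,
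\[
\frac1{\norm{\phi_{t^j}}^{2}}=\frac{t^j}{(t^2;t^2)_j}
\quad\text{and}\quad
\sum_{k\geq0}\pi_k\phi_{t^j}(k)z^k=(z;t)_j\,\Phi(z).
\]
\end{prop}

A short proof is included in Section~\ref{sec:lemmasK}. From $\Phi(2z)=(1+2z)\Phi(z)$ we read off that $\phi_1(k)=1$ and $\phi_t(k)=(3-2^k)/2$. The proposition also yields the orthogonal expansion
\begin{equation}\label{expansion}
f_z=\sum_{j\geq0}\frac{t^j}{(t^2;t^2)_j}\Big((z;t)_j\,\Phi(z)\,\phi_{t^j}+(-z;t)_j\,\Phi(-z)\,\phi_{-t^j}\Big).
\end{equation}

Let $1_k$ be the indicator function of $\{k\}$. Its projection orthogonal to $\phi_1$ and $\phi_{-1}$ is
\[
g_k:=1_k-\pi_k\phi_1-(-1)^k\pi_k\phi_{-1}.
\]

\begin{lemma}\label{lem:mixing}
Let $a$ and $k$ be nonnegative integers.
\begin{enumerate}
\item If $a\leq k$, then $\norm{K^ag_k}\leq\pi_k^{1/2}\,2^{-a(k-5)/4}$.
\item If $a>k$, then $\norm{K^ag_k}\leq C\pi_k2^{k-a}$.
\item If $a>k$, then $\sum_l\big|K^a(k,l)-(1+(-1)^{a+k+l})\pi_l\big|\leq C2^{k-a}$.
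\end{enumerate}
\end{lemma}

This is also proved in Section~\ref{sec:lemmasK}.

\section{Computing the expectation}\label{sec:expectation}

\subsection{The uniform case}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By \eqref{markov} with $U=\emptyset$,
\[
\E\,q(G;x,y)=\sum_{m=0}^n\binom nms^m(K^mf_z)(0)=\big((I+sK)^nf_z\big)(0).
\]
The map $f\mapsto((I+sK)^nf)(0)$ is a bounded linear functional on $\ell^2(\pi)$ that sends $\phi_\la$ to $(1+s\la)^n$. Applying it to \eqref{expansion} gives the result.
\end{proof}

\subsection{General edge probabilities}

In this subsection $G=G(n,p)$ and $\beta:=\max(p,1-p)<1$. We compare the nullity with the chain $K$ by excluding sparse kernel vectors. For a single matrix this strategy is well known, see for example \cite{FJSS,KN}. Write $\abs u$ for the number of nonzero entries of a vector $u$.

\begin{lemma}\label{lem:sparse}
Let $U\subseteq[n]$.
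\begin{enumerate}
\item For every $k$, we have $\P(\nu(U)\geq k)\leq2^n\beta^{\binom k2}$.
\item For every $\gamma>0$ there is $\delta>0$ such that, if $\abs U\geq\gamma n$, then the probability that $\ker A[U]$ contains a vector $u$ with $0<\abs u\leq\delta n$ is at most $Ce^{-cn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J$ indexes a basis of the row space of $A[U]$, then $A[J]$ is nonsingular. The entries of $A[U\setminus J]$ are then determined by the rows indexed by $J$, because the Schur complement vanishes. For a fixed $J$ with $\abs{U\setminus J}\geq k$, this has probability at most $\beta^{\binom k2}$. Summing over $J$ proves (1).

For (2), fix $u\neq0$ and an index $i$ with $u_i=1$. Given all entries outside row and column $i$, the equation $A[U]u=0$ determines the $\abs U-1$ entries $A_{ji}$ with $j\in U\setminus\{i\}$. Its probability is thus at most $\beta^{\gamma n-1}$. If $\delta$ is small enough, then the number of $u$ with $\abs u\leq\delta n$ is at most $\beta^{-\gamma n/2}$.
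\end{proof}

\begin{lemma}\label{lem:independent}
Fix $\gamma>0$, and let $S,T\subseteq[n]$ satisfy $\abs{S\cap T}\geq\gamma n$ and $\abs{S\setminus T}\geq\gamma n$. Let $\nu'$ be independent of $G$, with $\P(\nu'=k)=(1+(-1)^{\abs S+k})\pi_k$. Then the total variation distance between $(\nu(S),\nu(T))$ and $(\nu',\nu(T))$ is at most $Ce^{-cn}$.
\end{lemma}

\begin{proof}
Reveal $G[T]$, and then add the vertices of $S\setminus T$ to $S\cap T$ one at a time. Each new column is independent of everything revealed before it. If the current kernel $V$ has dimension $k$, then the new column is orthogonal to $V$ with probability
\[
2^{-k}\sum_{u\in V}(1-2p)^{\abs u}.
\]
This is within $\abs{1-2p}^{\delta n}$ of $2^{-k}$, unless $V$ contains a vector with $0<\abs u\leq\delta n$. By Lemmas~\ref{lem:border} and~\ref{lem:sparse}(2), we can therefore couple the nullities with a process that, given $G[T]$, is the chain $K$ started at $\nu(S\cap T)$. The coupling fails with probability at most $n(Ce^{-cn}+\abs{1-2p}^{\delta n})$.

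By Lemma~\ref{lem:sparse}(1), we have $\nu(S\cap T)\leq\gamma n/2$ outside an event of probability $Ce^{-cn}$. The claim now follows from \eqref{parity} and Lemma~\ref{lem:mixing}(3) with $a=\abs{S\setminus T}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Cauchy's integral formula, the supremum of an entire function on a disc is at most twice its mean absolute value on the circle of twice the radius. It therefore suffices to show, for each $R\geq1$, that $\E\abs{x^{-n}q(G;x,y)-\Phi(z)}^2\leq Ce^{-cn}$ uniformly for $\abs z\leq R$.

Set $F_S:=z^{\nu(S)}-\Phi(z)-(-1)^{\abs S}\Phi(-z)$, so that $\abs{F_S}\leq CR^{\nu(S)}$ and
\begin{equation}\label{centered}
q(G;x,y)=x^n\Phi(z)+(1-s)^n\Phi(-z)+\sum_Ss^{\abs S}F_S.
\end{equation}
Choose a constant $L$ such that $2^n\beta^{\binom k2}\leq\beta^{k^2/4}$ whenever $k\geq L\sqrt n$. By Lemma~\ref{lem:sparse}(1), for every $S$,
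\begin{equation}\label{tail}
\sum_{k\geq L\sqrt n}R^{2k}\,\P(\nu(S)=k)\leq Ce^{-cn}.
\end{equation}
By \eqref{Phi}, the same bound holds for the variable $\nu'$ of Lemma~\ref{lem:independent}.

When both nullities are less than $L\sqrt n$ we have $\abs{F_SF_T}\leq e^{C\sqrt n}$. Hence $\E\abs{F_SF_T}\leq e^{C\sqrt n}$ for all $S$ and $T$. If $\nu(S)$ is replaced by $\nu'$, then $F_S$ has mean zero and is independent of $F_T$. For pairs $S,T$ as in Lemma~\ref{lem:independent}, that lemma and \eqref{tail} thus give $\abs{\E\,F_S\overline{F_T}}\leq Ce^{-cn}$.

The weights $x^{-2n}s^{\abs S+\abs T}$ form the distribution of two independent random subsets, each containing every vertex independently with probability $\theta:=s/x$. Take $\gamma=\frac12\theta\min(\theta,1-\theta)$. By Hoeffding's inequality, the pairs to which Lemma~\ref{lem:independent} does not apply have total weight at most $Ce^{-cn}$. Therefore
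\[
\E\,\Big|x^{-n}\sum_Ss^{\abs S}F_S\Big|^2\leq Ce^{-cn}.
\]
Since $\abs{1-s}<x$, the theorem follows from \eqref{centered}.
\end{proof}

\section{Gaussian fluctuations}\label{sec:clt}

From now on $G=G(n,1/2)$. In this section we fix $s>0$ and write $\sigma^2:=1+s+s^2=x^2-x+1$. We first treat the case $z=2$, to which the general case will be reduced.

\subsection{The fluctuations at $z=2$}

Let $W_s:=Y_s(f_2)-\E\,Y_s(f_2)$. We identify a pair of vectors $u,v\in\F_2^n$ with the sequence $U=(U_1,\dots,U_n)$, where $U_i:=(u_i,v_i)\in\F_2^2$, and we put
\[
\chi_U:=(-1)^{u^TAv}=\prod_{i<j}(-1)^{A_{ij}(u_iv_j+u_jv_i)}.
\]
Counting kernel vectors gives $2^{\nu(S)}=2^{-\abs S}\sum_U\chi_U$, where $U$ runs over the sequences supported on $S$. Summing over $S$,
\[
Y_s(f_2)=\sum_U\chi_U\prod_{i=1}^nw(U_i),
\quad\text{where}\quad
w(e):=\begin{cases}1+s/2&\text{if $e=0$},\\ s/2&\text{otherwise}.\end{cases}
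\]
The character $\chi_U$ is trivial exactly when $u$ and $v$ are linearly dependent. Two independent pairs give the same character exactly when they span the same plane, that is, when they lie in the same orbit of the group $\GL_2(\F_2)$ of order $6$. The weight $w$ is invariant under this group. Consequently $W_s$ is the sum of the terms with $u,v$ independent. For any invariant set $\mathcal U$ of independent pairs, orthogonality of characters gives
\begin{equation}\label{parseval}
\E\bigg(\sum_{U\in\mathcal U}\chi_U\prod_iw(U_i)\bigg)^2=6\sum_{U\in\mathcal U}\prod_iw(U_i)^2.
\end{equation}
We have $\sum_ew(e)^2=\sigma^2$. The same computation is valid with $-s$ in place of $s$, and shows that
\begin{equation}\label{minus}
\E\,W_{-s}^2\leq6(1-s+s^2)^n.
\end{equation}

Let $\rho:=w^2/\sigma^2$. This is a distribution on $\F_2^2$ that gives equal positive mass to the three nonzero vectors, and larger mass to $0$.

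Equip $\F_2^2$ with its nonzero alternating form, and $(\F_2^2)^r$ with the sum $\langle\cdot,\cdot\rangle$ of these forms. A subspace on which this form vanishes is called \emph{isotropic}, and has dimension at most $r$. Given a perfect matching of $[r]$, and an element $g_{ab}\in\GL_2(\F_2)$ for each matched pair $a<b$, we call
\[
\big\{(\xi^1,\dots,\xi^r):\ \xi^b=g_{ab}\,\xi^a\text{ for all matched pairs }a<b\big\}
\]
a \emph{pairing}. Pairings are isotropic of dimension $r$. There are $(r-1)!!\,6^{r/2}$ of them if $r$ is even, and none if $r$ is odd. Let $H$ denote Shannon entropy, taken with natural logarithms.

\begin{lemma}\label{lem:entropy}
Let $\Lambda\subseteq(\F_2^2)^r$ be an isotropic subspace, and let $\xi$ be a random element of $\Lambda$ whose $r$ components all have distribution $\rho$. Then $H(\xi)\leq\frac r2H(\rho)$, and the inequality is strict unless $\Lambda$ is a pairing.
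\end{lemma}

The proof is given in Section~\ref{sec:entropy}. The moment computation below is related to that of Linial and Mosheiff \cite{LM}, who study the weights of random linear codes by maximizing entropy on subspaces. Sums over isotropic subspaces also describe the moments of random stabilizer states \cite{GNW}.

\begin{prop}\label{prop:clt}
The random variable $\sigma^{-n}W_s$ converges in distribution to a centered Gaussian of variance $6$.
\end{prop}

\begin{proof}
Call $U$ \emph{typical} if every $e\in\F_2^2$ occurs in $U$ with frequency within $n^{-1/3}$ of $\rho(e)$. The set of typical sequences is invariant under $\GL_2(\F_2)$. Its measure $\tau_n$ under $\rho^{\otimes n}$ tends to $1$, and for large $n$ it consists of independent pairs. Define
\[
W':=\sum_{U\text{ typical}}\chi_U\prod_i\rho(U_i)^{1/2}.
\]
By \eqref{parseval}, $\E(\sigma^{-n}W_s-W')^2\leq6(1-\tau_n)\to0$. It remains to compute the moments of $W'$.

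Given typical $U^1,\dots,U^r$, let $\xi_i:=(U_i^1,\dots,U_i^r)\in(\F_2^2)^r$. Then
\[
\chi_{U^1}\cdots\chi_{U^r}=\prod_{i<j}(-1)^{A_{ij}\langle\xi_i,\xi_j\rangle}.
\]
The expectation of this product is $1$ if $\xi_1,\dots,\xi_n$ lie in a common isotropic subspace, and is $0$ otherwise. For an isotropic subspace $\Lambda$, let $T(\Lambda)$ be the sum of $\prod_{a,i}\rho(U^a_i)^{1/2}$ over the typical tuples with all $\xi_i\in\Lambda$. If $\Lambda$ is a pairing, then $T(\Lambda)=\tau_n^{r/2}\to1$.

Suppose that $\Lambda$ is not a pairing. By Lemma~\ref{lem:entropy} and compactness, there is $c>0$ such that every distribution on $\Lambda$ with marginals sufficiently close to $\rho$ has entropy at most $\frac r2H(\rho)-c$. A sequence $\xi_1,\dots,\xi_n$ has only polynomially many possible empirical distributions $P$, and each of them is realized by at most $e^{nH(P)}$ sequences. Every typical tuple has weight $\exp(-\frac{nr}2H(\rho)+O(n^{2/3}))$. Hence $T(\Lambda)\to0$.

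The number of isotropic subspaces does not depend on $n$, and the intersection of two distinct pairings is not a pairing. Thus $\E(W')^r$ converges to the number of pairings, which is the $r$th moment of a centered Gaussian of variance $6$. The method of moments finishes the proof.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $\psi(z):=\frac13(z-1)\Phi(z)$. Separating the terms $j=0$ and $j=1$ of \eqref{expansion}, we obtain
\[
f_z(k)=\Phi(z)+(-1)^k\Phi(-z)+\big(\psi(z)+(-1)^k\psi(-z)\big)(2^k-3)+r_z(k),
\]
where $\norm{K^ar_z}\leq4^{-a}\norm{f_z}$ for all $a$. By \eqref{parity}, multiplying $f$ by $(-1)^k$ turns $Y_s(f)$ into $Y_{-s}(f)$. Therefore
\[
q(G;x,y)-\E\,q(G;x,y)=\psi(z)W_s+\psi(-z)W_{-s}+\big(Y_s(r_z)-\E\,Y_s(r_z)\big).
\]
Lemma~\ref{lem:second} gives
\[
\E\,\abs{Y_s(r_z)}^2\leq\pi_0^{-1}\,\Phi(\abs z^2)\,(1+s/2+s^2)^n.
\]
Together with \eqref{minus}, this shows that $\sigma^{-n}\big(q-\E q-\psi(z)W_s\big)$ tends to $0$ in mean square, uniformly for bounded $z$. It is an entire function of $z$, so by Cauchy's integral formula the same is true of its supremum over any disc. By Proposition~\ref{prop:clt}, the theorem holds with $Z_n:=\sigma^{-n}W_s/\sqrt6$.
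\end{proof}

\section{Degree, zeros and coefficients}\label{sec:degree}

We assume that $n$ is large, and we repeatedly use that
\begin{equation}\label{ratio}
\frac{\mu_{k+1}}{\mu_k}=\frac{t^k}{1-t^{k+1}}\leq2^{1-k}.
\end{equation}

\subsection{The degree}

\begin{prop}\label{prop:variance}
For $0\leq k\leq\kappa$, we have $\E(N_k-\mu_k)^2\leq C\big(\mu_k+e^{-cn}\mu_k^2\big)$.
\end{prop}

\begin{proof}
We have $Y_1(\phi_1)=2^n$, and $Y_1(\phi_{-1})=\sum_S(-1)^{\abs S}=0$ by \eqref{parity}. Hence $N_k-\mu_k=Y_1(g_k)$.

First suppose that $\pi_k\geq(4/5)^n$. Proposition~\ref{prop:spectrum} gives $\norm{K^ag_k}\leq2^{-a}\pi_k^{1/2}$. By Lemma~\ref{lem:second},
\[
\E(N_k-\mu_k)^2\leq C\pi_k3^n\leq C(15/16)^n\mu_k^2.
\]

Now suppose that $\pi_k<(4/5)^n$. Then $k\geq c\sqrt n$, so that $\eta:=2^{-(k-5)/4}$ satisfies $n\eta\leq1$. By Lemma~\ref{lem:mixing}, $\norm{K^ag_k}\leq\pi_k^{1/2}\eta^a+C\pi_k2^k2^{-a}$ for all $a$. Lemma~\ref{lem:second} now yields
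\begin{align*}
\E(N_k-\mu_k)^2&\leq C\Big(\pi_k(2+2\eta)^n+2^k\pi_k^{3/2}(5/2+\eta)^n+4^k\pi_k^23^n\Big)\\
&\leq C\Big(\mu_k+2^k\big(5/\sqrt{32}\big)^n\mu_k^{3/2}+4^k(3/4)^n\mu_k^2\Big).
\end{align*}
This is sufficient, since $k=O(\sqrt n)$, $\mu_k\geq1$ and $5<\sqrt{32}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By \eqref{ratio} and the definition of $\kappa$, we have $\sum_{k\leq\kappa}\mu_k^{-1}=O(n^{-3})$. Chebyshev's inequality and Proposition~\ref{prop:variance} show that
\[
\sum_{k\leq\kappa}\P\big(\abs{N_k-\mu_k}>\mu_k/n\big)\leq Cn^2\sum_{k\leq\kappa}\big(\mu_k^{-1}+e^{-cn}\big)=O(1/n).
\]
In particular, $N_\kappa>0$ with high probability. By \eqref{dominate},
\begin{equation}\label{firstmoment}
\E\,N_k\leq\mu_k/\pi_0
\end{equation}
for every $k$. Since $\mu_{\kappa+1}<n^3$, \eqref{ratio} gives $\sum_{k\geq\kappa+2}\E\,N_k\leq Cn^32^{-\kappa}\to0$. So with high probability $N_k=0$ for all $k\geq\kappa+2$.
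\end{proof}

Let $\omega\to\infty$. By Theorem~\ref{thm:degree}, \eqref{firstmoment} and Markov's inequality, with high probability
\begin{equation}\label{event}
\abs{N_k-\mu_k}\leq\frac{\mu_k}n\quad(k\leq\kappa),\qquad
N_{\kappa+1}\leq\omega\mu_{\kappa+1},\qquad
N_k=0\quad(k\geq\kappa+2).
\end{equation}

\subsection{The zeros}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Assume \eqref{event}, and let $h(z):=q_N(G;1+z)=\sum_kN_kz^k$. Let $0\leq j\leq\kappa-\omega$ and $0<\delta\leq1/4$, and consider $z$ on the circle $\abs{z+2^j}=\delta2^j$. We have
\[
\frac{\abs{\Phi(z)}}{\Phi(\abs z)}=\prod_{i\geq0}\frac{\abs{1+2^{-i}z}}{1+2^{-i}\abs z}\geq c_0\delta
\]
for an absolute constant $c_0>0$. Indeed, the factor $i=j$ is at least $\delta/3$. Since $\frac342^j\leq\abs z\leq\frac542^j$, the other factors are bounded away from $0$ and are equal to $1-O(2^{-\abs{i-j}})$.

On the other hand, \eqref{ratio} shows that $\mu_{k+1}\abs z/\mu_k\leq2^{2-\omega}$ for $k\geq\kappa$. Hence
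\[
\sum_{k>\kappa}\mu_k\abs z^k\leq2^{3-\omega}\mu_\kappa\abs z^\kappa\leq2^{3-\omega}\,2^n\Phi(\abs z).
\]
Together with \eqref{event}, this implies that
\[
\abs{h(z)-2^n\Phi(z)}\leq\varepsilon_n2^n\Phi(\abs z),
\quad\text{where}\quad\varepsilon_n:=n^{-1}+\omega2^{3-\omega}\to0.
\]
Take $\delta=\delta_n:=2\varepsilon_n/c_0$. By Rouch\'e's theorem, $h$ has exactly one zero in the disc bounded by the circle, counted with multiplicity. This zero is real because the disc is invariant under complex conjugation. The $\kappa-\omega+1$ discs are disjoint and $h$ has degree at most $\kappa+1$, so at most $\omega$ zeros remain.
\end{proof}

\subsection{Unimodality}

\begin{proof}[Proof of Theorem~\ref{thm:unimodal}]
Write $q_N(G;y)=\sum_ib_iy^i$, so that
\[
b_i=\sum_{k\geq i}(-1)^{k-i}\binom kiN_k.
\]
We treat large and small $i$ separately.

Assume \eqref{event} with $\omega=n$. By \eqref{ratio}, we have $(k+1)N_{k+1}\leq N_k/5$ for all $k\geq8$. For $i\geq8$, each term in the sum for $b_i$ is then at most one fifth of the preceding term in absolute value. Thus $\abs{b_i-N_i}\leq N_i/4$, and
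\[
b_{i+1}\leq\tfrac54N_{i+1}\leq\tfrac14N_i\leq b_i.
\]

By Theorem~\ref{thm:limit} with $x=2$, for each fixed $i$ the quantity $2^{-n}b_i$ converges in probability to the coefficient of $y^i$ in
\[
\Phi(y-1)=\pi_0\,(t;t)_\infty\,y\prod_{j\geq1}\Big(1+\frac y{2^j-1}\Big)=\pi_0\,(t;t)_\infty\sum_{i\geq0}e_iy^{i+1}.
\]
Here $e_i>0$ is the $i$th elementary symmetric function of the numbers $1/(2^j-1)$. We have $e_0=1<e_1<2$. Since $(i+1)e_{i+1}\leq e_1e_i$, it follows that $e_{i+1}<e_i$ for all $i\geq1$. Hence, with high probability, $b_0<b_1<b_2$ and $b_2>b_3>\dots>b_8$.
\end{proof}

\section{Technical lemmas}\label{sec:technical}

\subsection{Lemmas for $K(k,l)$}\label{sec:lemmasK}

\begin{proof}[Proof of Proposition~\ref{prop:spectrum}]
The function $K^m1_0$ is supported on $\{0,\dots,m\}$ and is nonzero at $m$, so $1_0$ is a cyclic vector for $K$. The spectral measure of the unit vector $\pi_0^{-1/2}1_0$ has $m$th moment $K^m(0,0)$, which is the probability given in Proposition~\ref{prop:nonsingular}.

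Consider the measure that gives mass $\pi_0t^j/(t^2;t^2)_j$ to each of the points $\pm t^j$. Its odd moments vanish. We have $2\pi_0=1/(-t;t)_\infty=(t;t^2)_\infty$. For even $m$, Euler's identity \cite[Equation (II.1)]{GR} therefore evaluates the $m$th moment as
\[
2\pi_0\sum_{j\geq0}\frac{t^{j(m+1)}}{(t^2;t^2)_j}=\frac{(t;t^2)_\infty}{(t^{m+1};t^2)_\infty}=(t;t^2)_{m/2}.
\]
A compactly supported measure is determined by its moments, so this is the spectral measure. It follows that $K$ has an orthogonal basis of real eigenfunctions, with simple eigenvalues $\pm t^j$, none of which vanishes at $0$. If we normalize so that $\phi_\la(0)=1$, then the mass at $\la$ is $\pi_0/\norm{\phi_\la}^2$. This gives the formula for the norm. Multiplication by $(-1)^k$ anticommutes with $K$, which gives the formula for $\phi_{-\la}$.

Finally, let $g(z):=\sum_k\pi_k\phi_\la(k)z^k$. This function is entire, because $f_z\in\ell^2(\pi)$ for every $z$. A direct calculation shows that
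\[
zKf_z=f_z+(z^2-1)f_{tz}.
\]
Taking the inner product with $\phi_\la$, we find that $(1-\la z)g(z)=(1-z^2)g(tz)$. Iterating this relation and using $g(0)=\pi_0$ leads to
\[
(\la z;t)_\infty\,g(z)=\pi_0\,(z^2;t^2)_\infty=(z;t)_\infty\,\Phi(z).
\]
For $\la=t^j$ this says that $g(z)=(z;t)_j\Phi(z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
(1) Since $K^ag_k$ is an orthogonal projection of $K^a1_k$,
\[
\norm{K^ag_k}^2\leq\norm{K^a1_k}^2=\pi_kK^{2a}(k,k).
\]
There are at most $4^a$ closed walks of length $2a$ based at $k$. Each has $a$ upward steps, and the $i$th of these from the end starts at height at least $k-i$. For $a\leq k$ we obtain
\[
K^{2a}(k,k)\leq4^a\prod_{i=1}^a2^{i-k}\leq2^{-a(k-5)/2}.
\]

(2) By \eqref{Phi}, $\pi_{k-i}\leq2^{ik}\pi_k$ for $0\leq i\leq k$. Extracting the coefficient of $z^k$ in $(z;t)_j\Phi(z)$ therefore gives
\[
\abs{\phi_{t^j}(k)}\leq(-2^k;t)_j\leq2^{j(k+1)}.
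\]
Now expand $g_k$ in the basis of Proposition~\ref{prop:spectrum}. For $a>k$,
\[
\norm{K^ag_k}^2=2\pi_k^2\sum_{j\geq1}\frac{t^j}{(t^2;t^2)_j}\,t^{2ja}\phi_{t^j}(k)^2
\leq C\pi_k^2\sum_{j\geq1}t^j4^{j(k+1-a)}\leq C\pi_k^24^{k-a}.
\]

(3) By reversibility,
\[
K^a(k,l)-(1+(-1)^{a+k+l})\pi_l=\frac{\pi_l}{\pi_k}\,(K^ag_k)(l).
\]
Sum the absolute values over $l$, and apply the Cauchy--Schwarz inequality and (2).
\end{proof}

\subsection{Entropy on isotropic subspaces}\label{sec:entropy}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Let $\xi=(\xi^1,\dots,\xi^r)$, and let $\ell$ be any of the three nonzero linear functionals on $\F_2^2$. The number
\[
\alpha:=\E(-1)^{\ell(\xi^a)}=\rho(0,0)-\rho(0,1)
\]
lies in $(0,1)$ and depends on neither $\ell$ nor $a$. The same is therefore true of the entropy $h$ of $\ell(\xi^a)$, in the sense that it depends on neither $\ell$ nor $a$. The two coordinates of $\xi^a$ are not independent, since otherwise $\alpha=\alpha^2$. Hence $H(\rho)<2h$.

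Let $D_a\subseteq\F_2^2$ be the space of $a$th components of those elements of $\Lambda$ whose first $a-1$ components vanish, and let $d_a:=\dim D_a$. Then $\sum_ad_a=\dim\Lambda\leq r$, and $\xi^1,\dots,\xi^{a-1}$ determine $\xi^a$ modulo $D_a$. We claim that
\begin{equation}\label{increment}
H(\xi^a\mid\xi^1,\dots,\xi^{a-1})\leq\frac{d_a}2H(\rho).
\end{equation}
This is clear when $d_a$ is $0$ or $2$. When $d_a=1$, a nonzero functional of $\xi^a$ is determined by the earlier components. The left-hand side is then at most $H(\rho)-h$, which is strictly less than $\frac12H(\rho)$. Summing \eqref{increment} over $a$ proves that $H(\xi)\leq\frac r2H(\rho)$.

Suppose that equality holds. Then $\dim\Lambda=r$ and no $d_a$ equals $1$. The set $I:=\{a:d_a=2\}$ thus has $r/2$ elements, and equality in \eqref{increment} shows that the $\xi^a$ with $a\in I$ are independent. The projection $\Lambda\to(\F_2^2)^I$ is bijective. So there are $2\times2$ matrices $g_{ab}$ such that $\Lambda$ is defined by the equations
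\[
\xi^b=\sum_{a\in I}g_{ab}\,\xi^a\qquad(b\notin I).
\]
Fix $b\notin I$. For each nonzero functional $\ell$, independence gives
\[
\alpha=\E(-1)^{\ell(\xi^b)}=\alpha^{\#\{a\in I:\ \ell\circ g_{ab}\neq0\}},
\]
so exactly one $a$ satisfies $\ell\circ g_{ab}\neq0$. A nonzero matrix $g$ has $\ell\circ g\neq0$ for at least two of the three functionals. Consequently there is exactly one $a=a(b)$ with $g_{ab}\neq0$, and this matrix is invertible.

Every element of $\GL_2(\F_2)$ preserves the alternating form on $\F_2^2$. Fix $a\in I$, and consider the two elements of $\Lambda$ whose $a$th components are $(1,0)$ and $(0,1)$ and whose other components in $I$ vanish. Their product under $\langle\cdot,\cdot\rangle$ is $1+\#\{b:a(b)=a\}$ modulo $2$. Since $\Lambda$ is isotropic, the map $b\mapsto a(b)$ is onto $I$. As $\abs I=r/2$, it is a bijection, and $\Lambda$ is a pairing.
\end{proof}

\end{document}
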